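\documentclass[notitlepage,10pt]{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\def\Proof{\noindent{\it Proof. }}
\def\QED{\hfill$\square$\goodbreak\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathcal A}
\newcommand{\de}{\,\mathrm d}
\newcommand{\Int}{\operatorname{int}}

\title{On the Conley--Zehnder theorem\\ for almost periodic Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We determine the dimensions in which the Conley--Zehnder fixed point theorem extends to Hamiltonians on $\R^{2d}$ that are almost periodic in the phase variables. For $d=1$ we prove that the time-one map has a fixed point in every disc of sufficiently large radius. No smallness, twist, nondegeneracy or arithmetic condition is needed. For every $d\ge2$ we construct smooth, arbitrarily small almost periodic Hamiltonians with no fixed points at all. This answers, for almost periodic Hamiltonians, a question of Pelayo and Rezakhanlou. As an application, a charged particle in a planar magnetic field which is bounded away from zero, and is either almost periodic or asymptotically constant, has closed convex trajectories at every energy.
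\end{abstract}

\section{Introduction and statement of the results}

We study periodic motions of Hamiltonian systems which depend almost periodically on the phase variables. Such a dependence appears whenever periodic structures with incommensurate periods are superposed, as in the models of electron transport described in \cite{DMN}. The periodic case is a classical part of symplectic topology, but much less is known beyond it.

Identifying $\R^{2d}$ with $\mathbb C^d$, consider the problem
\begin{equation}\label{eq:ham}
\dot z=i\nabla H(t,z),\qquad z(0)=z(1),
\end{equation}
where the gradient is taken with respect to $z$. Its solutions correspond to the fixed points of the time-one map. When $H$ is $\Z^{2d}$-periodic in $z$, Conley and Zehnder \cite{CZ}, proving Arnold's conjecture for the torus, found at least $2d+1$ fixed points in every unit cube. Some recurrence of $H$ is necessary, since for $H=\arctan x_1$ there is no solution.

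A bounded continuous function on $\R^n$, with values in a Banach space, is \emph{almost periodic} if its translates are relatively compact in the uniform norm. The closure of the set of translates is called the \emph{hull}, and it carries a unique translation invariant probability measure. Examples are the quasi-periodic functions, that is, the restrictions to $\R^n$ of continuous periodic functions of more variables, and the uniform limits of periodic functions. In this setting a compactness argument yields a solution for \emph{some} element of the hull, and in general there is no way to carry it back to the given Hamiltonian. The difficulty is already visible for functions: Spradlin \cite{Sp} constructed a smooth almost periodic function on $\R^2$ without local minima.

Pelayo and Rezakhanlou \cite{PR1,PR2} proposed to extend the Conley--Zehnder theorem to stationary ergodic symplectic maps, expecting infinitely many fixed points almost surely. They call this the random Arnold conjecture. Their results in \cite{PR2} concern almost every element of the hull of sufficiently regular quasi-periodic twist maps and small quasi-periodic Hamiltonians. Both the removal of the twist condition and the almost periodic case \cite[Example 2.9]{PR2} are left open there.

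In this work we show that the answer for almost periodic Hamiltonians depends on the dimension. In the plane, with a view to magnetic fields, we allow a variable area form and consider the equation
\begin{equation}\label{eq:weighted}
b(z)\dot z=i\nabla H(t,z),\qquad z\in\R^2 .
\end{equation}
Our main result is the following.

\begin{Theorem}\label{T:main}
Let $b\colon\R^2\to\R$ and $H\colon[0,1]\times\R^2\to\R$ satisfy:
\begin{itemize}
\item[$(H_1)$] $b$ is bounded and Lipschitz, with $\inf b>0$; $H$ and $\nabla H$ are bounded and continuous, and $\nabla H$ is Lipschitz in $z$, uniformly in $t$;
\item[$(H_2)$] the map $z\mapsto(b(z),H(\cdot,z))\in\R\times C^0([0,1])$ is almost periodic.
\end{itemize}
Then there exists $R>0$ such that every closed disc of radius $R$ contains a fixed point of the time-one map of \eqref{eq:weighted}. The same $R$ works for all the elements of the hull.
\end{Theorem}

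In higher dimension the conclusion fails, even almost surely and for small autonomous Hamiltonians.

\begin{Theorem}\label{T:counter}
There exists a smooth almost periodic function $f\colon\R^3\to\R$, with bounded derivatives of all orders, which has no critical points, and such that almost every element of its hull has no critical points. For every $d\ge2$ and every small $\varepsilon>0$, problem \eqref{eq:ham} has no solution for $H=\varepsilon f(x_1,x_2,x_3)$, nor for almost every element of the hull of $H$.
\end{Theorem}

The function $f$ is a uniform limit of periodic functions, so Theorem \ref{T:counter} makes no claim about quasi-periodic Hamiltonians. We also point out that Theorem \ref{T:main} requires $H$ itself, and not only its gradient, to be almost periodic.

Let us turn to the motion of a charged particle in a planar magnetic field $B$, governed by
\begin{equation}\label{eq:Lorentz}
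\ddot q=iB(q)\dot q .
\end{equation}
Its trajectories of speed $v$ are the curves of curvature $B/v$. For periodic nonvanishing $B$, closed trajectories exist at every speed, by the Conley--Zehnder theorem (see \cite{Ar}). For a strictly monotone field there is an obstruction \cite{KL}. For asymptotically constant fields, closed trajectories were found under additional global conditions in \cite{CM}, and for almost every speed, with no condition on the rate of convergence, in \cite{CC}. For fields bounded away from zero we obtain:

\begin{Corollary}\label{C:magnetic}
Let $B\in C^2(\R^2)$ be bounded together with its first and second derivatives, and let $\inf|B|>0$. If $B$ is almost periodic, or if $B$ has a limit at infinity, then for every $v>0$ equation \eqref{eq:Lorentz} has a periodic solution of speed $v$ which describes a simple convex curve. In the almost periodic case every sufficiently large disc contains such a curve.
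\end{Corollary}

The proof of Theorem \ref{T:main} combines plane topology with a variational quantity, the action $S$ of the trajectory issuing from a point, introduced in Section \ref{S:action}. In Section \ref{S:line} we assume only $(H_1)$. We show that if there is no fixed point, then there is a properly embedded line along which the displacement is integrable, and at whose two ends $S$ has different limits. Almost periodicity enters in Section \ref{S:recurrence}. It forces an end of this line to stay in a straight strip, where the displacement is recurrent and cannot be integrable. Theorem \ref{T:counter} is proved in Section \ref{S:counter}, by moving the critical points of a periodic function along sparser and sparser graphs on which the function is constant.

Some of our tools come from other works. Brouwer's theory was applied to the Arnold conjecture on closed surfaces by Franks \cite{Fr} and Le Calvez \cite{LC}, among others. Lemma \ref{L:cycles} is a quantitative form of Franks' lemma on chains of free discs, and the construction of a Brouwer line as the boundary of an attracting union of bricks goes back to Le Calvez and Sauzet \cite{LS}. What we add is a lower bound for the area between the line and its image, to be compared with Hofer's energy--capacity inequality \cite{Ho}. Confinement to strips is a familiar feature of the level lines of quasi-periodic functions \cite{DMN}, and translates of a connected set are used to enclose regions in \cite{Wu}. The device of joining critical points by trees and shrinking the trees appears in \cite{Ta} and in \cite{BHS}.

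\section{The action function}\label{S:action}

In this Section and in the next one we assume $(H_1)$. We denote by $\varphi_t$ the flow of \eqref{eq:weighted} from time $0$ to time $t$, and we set
$$
\varphi:=\varphi_1,\qquad D(z):=\varphi(z)-z,\qquad \de\mu:=b\de x\de y .
$$
The map $\varphi$ is an orientation preserving homeomorphism, and it preserves $\mu$ because $i\nabla H$ is divergence free. The displacement $D$ is bounded. We fix a common Lipschitz constant $\Lambda\ge1$ for $\varphi$ and $D$. A set $X$ is called \emph{free} if $\varphi(X)\cap X=\emptyset$, and $B(z,r)$ denotes an open disc.

We shall use Hofer's inequality in the following form (see \cite{Ho} and \cite[Chapter 5]{HZ}): \emph{if the time-one map of a smooth, compactly supported Hamiltonian $G$ on $(\R^2,\mathrm dx\wedge\mathrm dy)$ takes a smoothly embedded closed disc off itself, then the area of the disc is at most $\int_0^1(\max G(t,\cdot)-\min G(t,\cdot))\de t$.}

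\begin{Lemma}\label{L:Hofer}
Every free open set homeomorphic to $\R^2$ has measure $\mu$ at most $E:=2\sup|H|$.
\end{Lemma}

\Proof
Such a set is exhausted by smoothly embedded closed discs, so it suffices to consider a free disc $\Delta$ of this kind. Mollifying $b$ and $H$ changes $\varphi$ uniformly little on $\Delta$, which therefore remains free. Hence we may assume that $b$ and $H$ are smooth. We multiply $H$ by a cut-off function with values in $[0,1]$, equal to $1$ near all the trajectories issuing from $\Delta$. The diffeomorphism $(x,y)\mapsto(\int_0^xb(s,y)\de s,\,y)$ of $\R^2$ takes $b\de x\wedge\mathrm dy$ to the standard form, and Hofer's inequality gives $\mu(\Delta)\le E$.
\QED

Let $\Phi$ be a Lipschitz map from a compact rectangle $Q$ to $\R^2$, and let $w_\Phi(x)$ be the winding number of $\Phi|_{\partial Q}$ around $x$. By the degree formula for Lipschitz maps \cite[Chapter 5]{FG},
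\begin{equation}\label{eq:degree}
\A(\Phi):=\int_Qb(\Phi)\det\Phi'=\int_{\R^2}w_\Phi\de\mu,\qquad\text{and}\qquad |w_\Phi(x)|\le\#\Phi^{-1}(x)\quad\text{for a.e. }x .
\end{equation}
We define the \emph{action} by
\begin{equation}\label{eq:action}
S(z):=\int_0^1H(t,\varphi_t(z))\de t-\A(C_z),\qquad C_z(u,t):=z+u(\varphi_t(z)-z),\quad (u,t)\in[0,1]^2 .
\end{equation}
Thus $\A(C_z)$ is the signed area enclosed by the trajectory of $z$ and by the segment from $\varphi(z)$ back to $z$.

\begin{Lemma}\label{L:action}
Let $\gamma\colon[s_0,s_1]\to\R^2$ be a Lipschitz curve, and set $\Phi_\gamma(s,u):=\gamma(s)+uD(\gamma(s))$ for $u\in[0,1]$. Then
\begin{gather}
S(\gamma(s_1))-S(\gamma(s_0))=\A(\Phi_\gamma),\label{eq:flux}\\
\int_{\R^2}\#\Phi_\gamma^{-1}(x)\de\mu(x)\le\Lambda\sup b\int_\gamma|D|\de s ,\label{eq:swept}
\end{gather}
where the last integral is taken with respect to arc length.
\end{Lemma}

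\Proof
For $\Psi(s,t):=\varphi_t(\gamma(s))$, equation \eqref{eq:weighted} gives
$$
b(\Psi)\det\Psi'=i\partial_s\Psi\cdot i\nabla H(t,\Psi)=\partial_s[H(t,\Psi)]\quad\text{a.e.}
$$
Hence $\A(\Psi)$ is the increment along $\gamma$ of the first term in \eqref{eq:action}. Comparing the boundary curves we find $w_{\Phi_\gamma}=w_\Psi-w_{C_{\gamma(s_1)}}+w_{C_{\gamma(s_0)}}$ a.e., and \eqref{eq:flux} follows from \eqref{eq:degree}. Since $\Phi_\gamma=(1-u)\gamma+u\,\varphi\circ\gamma$, we have $|\det\Phi_\gamma'|\le\Lambda|\gamma'||D(\gamma)|$. Then \eqref{eq:swept} follows from the area formula.
\QED

\begin{Lemma}\label{L:hull}
Assume also $(H_2)$, and let $\Omega$ be the hull of $(b,H)$. Every element of $\Omega$ satisfies $(H_1)$ and $(H_2)$. The pair $(D,S)$ depends continuously on the element of $\Omega$, in the uniform norm. In particular $D$ and $S$ are almost periodic.
\end{Lemma}

\Proof
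For functions with equi-Lipschitz gradients, uniform convergence implies uniform convergence of the gradients, by Taylor's formula. Hence $(H_1)$ holds on $\Omega$ with common bounds, and the vector field $i\nabla H/b$ depends continuously on the element of $\Omega$, in the uniform norm. By Gronwall's lemma so do $\varphi_t-\mathrm{id}$ and $\partial_t\varphi_t$, and therefore $D$ and $S$. The remaining claims hold because $\Omega$ is compact and translation invariant, and the construction of $(D,S)$ commutes with translations.
\QED

\section{The Brouwer line}\label{S:line}

The aim of this Section is the following result, in which almost periodicity plays no role.

\begin{Theorem}\label{T:line}
Assume $(H_1)$, and suppose that $\varphi$ has no fixed point. Then there is a proper embedding $\ell\colon\R\to\R^2$, piecewise smooth and parametrized by arc length, such that
\begin{equation}\label{eq:integrable}
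\int_\R|D(\ell(s))|\de s<\infty .
\end{equation}
Moreover the limits $c_\pm:=\lim_{s\to\pm\infty}S(\ell(s))$ exist, are finite, and $c_+\ne c_-$.
\end{Theorem}

Throughout the Section we suppose that $D$ never vanishes. We first cover the plane with discs of size proportional to $|D|$. Next we use them to build a half-plane which $\varphi$ maps into itself, and finally we compute the variation of $S$ along its boundary.

\subsection{The covering}

Set $r(z):=10^{-6}|D(z)|/\Lambda$. This function is positive, bounded and $10^{-6}$-Lipschitz. Choose a maximal family of points $x_j$ such that the discs $B(x_j,r_j/3)$, where $r_j:=r(x_j)$, are pairwise disjoint. By maximality, every $z$ satisfies $|z-x_j|<(r(z)+r_j)/3$ for some $j$, and then $|z-x_j|<r_j$. Hence the discs $B(x_j,r_j)$ cover the plane.

The discs $U_j:=B(x_j,10r_j)$ form a locally finite family, and
\begin{equation}\label{eq:comparable}
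0.9\,r_j\le r\le1.1\,r_j\quad\text{on }U_j\text{ and on every }U_l\text{ which meets }U_j .
\end{equation}
If $U_l$ meets $U_j$, the disc $B(x_l,r_l/3)$ has radius at least $0.3\,r_j$ and lies in $B(x_j,22r_j)$. Comparing areas, each $U_j$ meets fewer than $k:=10^4$ of the sets $U_l$. So we can colour the indices with $k$ colours in such a way that distinct sets $U_j$ of the same colour are disjoint.

Let $B_j$ be a closed disc centered at $x_j$, with radius in $(r_j,2r_j)$. We choose the radii one after the other so that no two boundary circles are tangent and no three have a common point. A union of discs $B_j$ will be called a \emph{cluster}. A cluster is a closed set and a topological surface with boundary, and its components are clusters. Each component of its boundary is a Jordan curve or a properly embedded line, and is a locally finite union of circular arcs.

We write $j\to l$ if $\varphi(B_j)\cap U_l\ne\emptyset$.

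\begin{Lemma}\label{L:cycles}
There is no cycle $j_1\to j_2\to\dots\to j_m\to j_1$ with $m\ge1$.
\end{Lemma}

\Proof
Otherwise take a shortest cycle, so that its indices $j_\nu$, $\nu\in\Z/m\Z$, are distinct. In the nonempty open sets $\Int B_{j_\nu}\cap\varphi^{-1}(U_{j_{\nu+1}})$ choose points $z_\nu$ such that the $2m$ points $z_\nu$, $\varphi(z_\nu)$ are distinct. Both $\varphi(z_\nu)$ and $z_{\nu+1}$ lie in $U_{j_{\nu+1}}$. Hence there is a homeomorphism $h_\nu$, with compact support in this disc, which sends $\varphi(z_\nu)$ to $z_{\nu+1}$ and fixes the other $2m-2$ points. Let $h$ be the composition of the maps $h_\nu$, taken colour by colour. Then $h\circ\varphi$ preserves the orientation and sends $z_\nu$ to $z_{\nu+1}$ for every $\nu$.

In this composition a point $w$ is moved at most $k$ times. By \eqref{eq:comparable}, a move starting from a position $p$ has length at most $23\,r(p)$, so it multiplies $r$ by at most $1+23\cdot10^{-6}$. Therefore
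$$
|h(w)-w|\le23k\,(1+23\cdot10^{-6})^k\,r(w)\le3\cdot10^5\,r(w).
$$
Since $|D(\varphi(z))|\le\Lambda|D(z)|$, we obtain $|h(\varphi(z))-\varphi(z)|\le0.3\,|D(z)|$ for every $z$. Thus $h\circ\varphi$ has no fixed point. This contradicts Brouwer's theorem that an orientation preserving homeomorphism of the plane with a periodic point has a fixed point (see \cite{Br,Fr}).
\QED

For $X\subset\R^2$, let $T(X)$ be the union of the discs $B_l$ such that $U_l\cap\varphi(X)\ne\emptyset$. Then
\begin{equation}\label{eq:margin}
w\notin\Int T(X)\quad\Longrightarrow\quad B(w,r(w))\cap\varphi(X)=\emptyset .
\end{equation}
Indeed $w\in\Int B_l$ for some $l$. This disc is not contained in $T(X)$, so $U_l$ misses $\varphi(X)$, and $B(w,r(w))\subset U_l$. In particular $\varphi(X)\subset\Int T(X)$. The margin in \eqref{eq:margin} leads to the following estimate.

\begin{Lemma}\label{L:area}
There is a constant $C$ with the following property. Let $A$ be a cluster and let $P,P'$ be closed sets such that
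$$
\partial P\subset A\subset P,\qquad\varphi(P')\subset\Int P,\qquad\partial P\cap\Int T(\partial P')=\emptyset .
$$
Then $\int_{\partial P}|D|\de s\le C\,\mu(P\setminus\varphi(P'))$.
\end{Lemma}

\Proof
Let $J$ be the set of indices $j$ such that $B_j\subset A$ and $\partial B_j$ meets $\partial P$. The circles $\partial B_j$, $j\in J$, cover $\partial P$, and by \eqref{eq:comparable} the integral of $|D|$ over $\partial B_j$ is at most a constant times $r_j^2$.

For $j\in J$ pick $w_j\in\partial B_j\cap\partial P$. By \eqref{eq:margin} the disc $B(w_j,r(w_j))$ misses the boundary of $\varphi(P')$. Its center is not in $\varphi(P')$, so it misses $\varphi(P')$ altogether. Hence $B_j\cap B(w_j,r(w_j))\subset P\setminus\varphi(P')$. This set contains an open disc of radius $0.45\,r_j$. Since a point belongs to at most $k$ of the discs $B_j$, the sum $\sum_{j\in J}r_j^2$ is at most a constant times $\mu(P\setminus\varphi(P'))$.
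\QED

\subsection{The invariant half-plane}

\begin{Lemma}\label{L:component}
Let $A$ be a nonempty cluster with $T(A)\subset A$. Then some component $A_0$ of $A$ satisfies $\varphi(A_0)\subset\Int A_0$.
\end{Lemma}

\Proof
The map $\varphi$ sends each component of $A$ into the interior of a component. So, if the statement is false, every connected subset of $A$ is free. Let $K_0$ be one of the discs of $A$, and let $K_n$ be the component of $T(K_{n-1})$ containing $\varphi(K_{n-1})$. Each $K_n$ is a compact connected cluster contained in $A$. Let $P_n$ be the closed Jordan domain obtained by filling the holes of $K_n$, and set $a_n:=\mu(P_n)$.

The Jordan curves $\partial P_n$ and $\varphi(\partial P_n)$ are disjoint. They enclose the same measure, so they are not nested. Hence $P_n$ is free, and $a_n\le E$ by Lemma \ref{L:Hofer}. The curve $\partial P_n$ winds around every point of $\Int P_n$, while $\varphi(\partial P_n)$ does not. So every such point lies on a segment $[z,\varphi(z)]$ with $z\in\partial P_n$, and \eqref{eq:swept} gives
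$$
a_n\le\Lambda\sup b\int_{\partial P_n}|D|\de s .
$$
On the other hand $\varphi(P_{n-1})\subset\Int P_n$ and $\partial P_n\subset\partial T(K_{n-1})$. Thus Lemma \ref{L:area} applies to the cluster $K_n$, with $P=P_n$ and $P'=P_{n-1}$, and yields
$$
a_n\le C\Lambda\sup b\;(a_n-a_{n-1}).
$$
As $a_n\ge a_0>0$, it follows that $a_n\to\infty$, a contradiction.
\QED

\begin{Lemma}\label{L:halfplane}
There is a closed set $P$, bounded by a properly embedded, piecewise smooth line, such that $\varphi(P)\subset\Int P$ and $\int_{\partial P}|D|\de s<\infty$. The open set $\Sigma:=\Int P\setminus\varphi(P)$ is connected, and $0<\mu(\Sigma)\le E$.
\end{Lemma}

\Proof
Let $\alpha$ be the segment $[0,\varphi(0)]$, and let $J$ be the finite set of indices $j$ such that $B_j$ meets $\alpha$. By Lemma \ref{L:cycles} there is $j_0\in J$ from which no element of $J$ can be reached by a chain of one or more arrows. Let $A$ be the union of the discs whose indices can be reached from $j_0$ by such a chain. Then $A\ne\emptyset$, $T(A)\subset A$ and $A\cap\alpha=\emptyset$.

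Take $A_0$ as in Lemma \ref{L:component}. Let $O$ be the component of $\R^2\setminus A_0$ containing $\alpha$, and set $P:=\R^2\setminus O$. Since $\overline O$ misses $\Int A_0$, the connected set $\varphi^{-1}(\overline O)$ misses $A_0$. It contains the point $0\in O$. Hence $\varphi^{-1}(\overline O)\subset O$, that is, $\varphi(P)\subset\Int P$.

The closed sets $P$ and $\overline O$ are connected and cover the plane. By unicoherence of the plane, $\partial P=P\cap\overline O$ is connected, and therefore it is a component of $\partial A_0$. If it were a Jordan curve, one of the sets $P$, $\overline O$ would be a compact disc mapped into its own interior by $\varphi$ or by $\varphi^{-1}$. This is impossible, as $\mu$ is preserved. So $\partial P$ is a properly embedded line.

By the Schoenflies theorem, $\Int P$ is homeomorphic to $\R^2$, and the line $\varphi(\partial P)$ divides it into two sets homeomorphic to $\R^2$. These are $\varphi(\Int P)$ and $\Sigma$. Since $\Sigma$ is free, Lemma \ref{L:Hofer} gives $\mu(\Sigma)\le E$. Finally $\partial P\subset\partial A$ and $T(\partial P)\subset A$. Hence Lemma \ref{L:area}, applied to $A_0$ with $P'=P$, gives $\int_{\partial P}|D|\de s\le CE$.
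\QED

\subsection{The limits of the action}

\noindent\emph{Proof of Theorem \ref{T:line}.}
Let $\ell$ be an arc length parametrization of the line $\partial P$ given by Lemma \ref{L:halfplane}. Then \eqref{eq:integrable} holds. By \eqref{eq:degree} and Lemma \ref{L:action}, $S\circ\ell$ has finite total variation, so the limits $c_\pm$ exist and are finite.

Let $w_n$ be the winding number associated with the restriction of $\Phi_\ell$ to $[-n,n]\times[0,1]$. By \eqref{eq:degree}, \eqref{eq:swept} and \eqref{eq:integrable}, the functions $w_n$ are dominated by the integrable function $x\mapsto\#\Phi_\ell^{-1}(x)$. Since $\ell$ is proper and $D$ is bounded, on every compact set $w_n$ is independent of $n$ for $n$ large. Denote by $w$ the limit. Then $w$ is integrable and, by \eqref{eq:flux},
$$
c_+-c_-=\int_{\R^2}w\de\mu .
$$
The function $w$ is constant on each component of the complement of $\partial P\cup\varphi(\partial P)$, and it jumps by $\pm1$ across $\partial P$. These components are $\R^2\setminus P$, $\Sigma$ and $\varphi(\Int P)$. The sets $\varphi^n(\Sigma)$, $n\in\Z$, are pairwise disjoint and have the same positive measure. They lie in the first component for $n<0$ and in the third for $n>0$. So these two components have infinite measure, and $w$ vanishes on them. Hence $w=\pm1$ on $\Sigma$, and $c_+-c_-=\pm\mu(\Sigma)\ne0$.
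\QED

\section{The recurrence argument}\label{S:recurrence}

Here we show that the line of Theorem \ref{T:line} cannot exist under $(H_2)$, and then we apply the result to magnetic fields.

\subsection{The confinement to a strip}

\begin{Lemma}\label{L:strip}
Let $S\colon\R^2\to\R$ be almost periodic, and let $\gamma_\pm\colon[0,\infty)\to\R^2$ be continuous curves such that $|\gamma_\pm(s)|\to\infty$ and $S(\gamma_\pm(s))\to c_\pm$ as $s\to\infty$. If $c_+\ne c_-$, then $\gamma_+$ lies between two parallel straight lines.
\end{Lemma}

\Proof
Set $\varepsilon:=|c_+-c_-|/11$ and $S_x:=S(\cdot+x)$. Dropping initial arcs, we may assume that $|S-c_\pm|\le\varepsilon$ on $\gamma_\pm$. Define the compact sets
$$
X_t:=\gamma_+([0,t]),\qquad Y_t:=\{x-y~|~x,y\in X_t,~\|S_x-S_y\|_\infty\le\varepsilon\}.
$$
The translates of $S$ are totally bounded. So there is $t_0$ such that for every $x$ on $\gamma_+$ one has $\|S_x-S_y\|_\infty\le\varepsilon$ for some $y\in X_{t_0}$. Fix $\rho>0$ such that $B(0,\rho)$ contains $X_{t_0}$ and $\gamma_-(0)$. Then
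\begin{equation}\label{eq:XY}
X_t\subset Y_t+B(0,\rho)\qquad\forall t\ge t_0 .
\end{equation}

Suppose that $\gamma_+$ lies in no strip. By compactness of the unit circle, there is $t\ge t_0$ such that $\max_{z\in X_t}|z\cdot e|>3\rho$ for all unit vectors $e$. By \eqref{eq:XY},
\begin{equation}\label{eq:wide}
\max_{z\in Y_t}|z\cdot e|>2\rho\quad\text{for all unit vectors }e.
\end{equation}
Choose $u,v\in Y_t$ maximizing $|\det(u,v)|$. They are independent, by \eqref{eq:wide}. Let $\Pi$ be the unit ball of the norm $\|\xi u+\eta v\|_*:=\max\{|\xi|,|\eta|\}$. Cramer's rule gives $Y_t\subset\Pi$. Since $\Pi$ is convex and symmetric, \eqref{eq:wide} implies $B(0,2\rho)\subset\Pi$. Hence
$$
X_t\subset\tfrac32\Pi,\qquad\gamma_-(0)\in\tfrac12\Pi .
$$

Let $p_1,\dots,p_{32}$ be the points of $\Z u+\Z v$ on the boundary of $4\Pi$, in cyclic order. Two consecutive points differ by $\pm u$ or $\pm v$, which are differences of points of $X_t$. Hence two consecutive translates $X_t+p_\nu$ intersect, and there is a closed curve $\Gamma$ made of $32$ arcs, the $\nu$-th of which lies in $X_t+p_\nu$. Divide the boundary of $4\Pi$ into $32$ corresponding arcs, cutting at the midpoints between consecutive $p_\nu$. The $\nu$-th arcs of both curves lie in the convex set $p_\nu+\frac32\Pi$, which misses $\frac12\Pi$. By a linear homotopy, $\Gamma$ winds once around $\gamma_-(0)$. Being unbounded, $\gamma_-$ must meet $\Gamma$.

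Each $p_\nu$ is a sum of at most eight vectors $\pm u$, $\pm v$, so $\|S_{p_\nu}-S\|_\infty\le8\varepsilon$. Hence $|S-c_+|\le9\varepsilon$ on $\Gamma$. At a common point of $\Gamma$ and $\gamma_-$ we obtain $|c_+-c_-|\le10\varepsilon$, a contradiction.
\QED

\noindent\emph{Proof of Theorem \ref{T:main}.}
Suppose that $\varphi$ has no fixed point, and let $\ell$ be given by Theorem \ref{T:line}. By Lemmas \ref{L:hull} and \ref{L:strip}, there are a unit vector $e$ and $W>0$ such that $|\ell(s)\cdot ie|\le W$ for $s\ge0$. Replacing $e$ by $-e$ if necessary, $\ell(s)\cdot e\to+\infty$ as $s\to+\infty$. On the rectangle
$$
Q:=\{z~|~0\le z\cdot e\le1,~|z\cdot ie|\le W\}
$$
we have $|D|\ge2\delta$ for some $\delta>0$. The sequence $D(\cdot+ne)$ has a uniformly convergent subsequence. Taking differences of its indices, we find infinitely many positive integers $n$ such that $\|D(\cdot+ne)-D\|_\infty\le\delta$. For such $n$ one has $|D|\ge\delta$ on $Q+ne$. For $n$ large the line $\ell$ crosses this rectangle, which therefore contributes at least $\delta$ to the integral in \eqref{eq:integrable}. This is a contradiction.

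By Lemma \ref{L:hull}, the above argument gives a fixed point for every element of the hull $\Omega$. Let $\Omega_R$ be the set of the elements having a fixed point $z$ with $|z|\le R$. These sets are closed and their union over $R\in\mathbb N$ is $\Omega$. By Baire's theorem one of them has nonempty interior. Translations act on $\Omega$ by isometries with a dense orbit, so every orbit is dense. Hence the translates of this interior cover $\Omega$, and finitely many of them suffice. It follows that $\Omega=\Omega_R$ for some $R$. Since $\Omega$ is translation invariant, this is the conclusion.
\QED

\subsection{The magnetic return map}

\noindent\emph{Proof of Corollary \ref{C:magnetic}.}
Rescaling and possibly reversing time, we may assume that $v=1$ and $B>0$. Write $\dot q=e^{i\theta}$. Then \eqref{eq:Lorentz} reads $\dot\theta=B(q)$, and we can take $\theta$ as the independent variable. In this way we obtain the equation
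\begin{equation}\label{eq:angle}
\frac{\mathrm dz}{\mathrm d\theta}=\frac{t\,e^{i\theta}}{B(z)}
\end{equation}
with $t=1$. For $t\in[0,1]$, let $\varphi_t$ be the map $z(0)\mapsto z(2\pi)$ defined by \eqref{eq:angle}, so that $\varphi_0=\mathrm{id}$. A fixed point of $\varphi_1$ gives a closed trajectory with positive curvature and total curvature $2\pi$. Such a curve is simple and convex, and its length is at most $2\pi/\inf B$.

Given $w\in\R^2$, let $z$ solve \eqref{eq:angle} with $z(2\pi)=w$, and define
\begin{equation}\label{eq:Hmag}
H(t,w):=\int_0^{2\pi}iz\cdot e^{i\theta}\de\theta=t\int_0^{2\pi}\frac{1-\cos\theta}{B(z(\theta))}\de\theta ,
\end{equation}
where the second equality is an integration by parts. We claim that $\varphi_t$ is the flow of \eqref{eq:weighted}, with $b=B$. Regard $z$ as a function of $\theta$, $t$ and $z(0)$. Let $\xi$ be its derivative with respect to $z(0)$ in a given direction, and let $\eta:=\partial_tz$. The product of $B$ with the right-hand side of \eqref{eq:angle} is divergence free, so the linearized equations give
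$$
\frac{\mathrm d}{\mathrm d\theta}\big[B(z)\,i\xi\cdot\eta\big]=i\xi\cdot e^{i\theta}.
$$
Integrating, and using $\eta(0)=0$, we find $B(w)\,i\xi(2\pi)\cdot\eta(2\pi)=\nabla H(t,w)\cdot\xi(2\pi)$. As $\xi(2\pi)$ is arbitrary, $B(w)\eta(2\pi)=i\nabla H(t,w)$, which is the claim.

By \eqref{eq:Hmag} and the bounds on $B$, condition $(H_1)$ holds. By Gronwall's lemma, the uniform distance between two translates of $H$ is at most a constant times the distance between the same translates of $B$. So, if $B$ is almost periodic, $(H_2)$ holds and Theorem \ref{T:main} applies.

If instead $B\to B_\infty$ at infinity, then $\varphi_t(z)-z\to0$ and $H(t,z)\to2\pi t/B_\infty$ as $|z|\to\infty$, uniformly in $t$. By \eqref{eq:action}, $S$ has a limit at infinity. This excludes the line of Theorem \ref{T:line}, so $\varphi_1$ has a fixed point.
\QED

\section{The counterexample}\label{S:counter}

In this Section we prove Theorem \ref{T:counter}. Unlike the plane, $\R^3$ contains many disjoint connected periodic graphs, and we use them to carry critical points away.

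We work on the tori $\T_L:=\R^3/L\Z^3$. Sets and functions on $\T_L$ are lifted to $\T_{mL}$, $m\in\mathbb N$, without change of notation. A \emph{graph} is a finite union of smoothly embedded compact arcs, its edges, which meet only at their endpoints. A \emph{network} is a graph whose preimage in $\R^3$ is connected. The \emph{density} of a set is the fraction of the volume of the torus which lies within distance $2$ of it. Lifting preserves networks and densities.

We say that a smooth function $G$ on $\T_L$, together with finitely many disjoint networks, is \emph{admissible} if the networks contain all the critical points of $G$, if $G$ is constant on each of them, and if each network $\Gamma$ is of one of the following types:
\begin{itemize}
\item[(I)] $\Gamma$ contains only finitely many critical points;
\item[(II)] for one choice of the sign, $g:=\pm(G-G|_\Gamma)$ is positive on $U\setminus\Gamma$ for some neighborhood $U$ of $\Gamma$, and every edge has an interior point near which $g=y_2^2+y_3^2$ in suitable coordinates $(y_1,y_2,y_3)$.
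\end{itemize}
An example on $\T_1$ is
\begin{equation}\label{eq:G0}
G_0:=a_1a_2+a_2a_3+a_3a_1-2a_1a_2a_3,\qquad a_j:=\sin^2\pi x_j .
\end{equation}
Indeed $\partial G_0/\partial a_1=a_2(1-a_3)+a_3(1-a_2)$, and similarly for the other indices. So the critical points are those where two of the $a_j$ are equal to $0$, or two are equal to $1$. They form two disjoint cubic grids, the sets $\{G_0=0\}$ and $\{G_0=1\}$ of the minima and of the maxima. Away from the crossings the Hessian is nondegenerate in the normal directions. By the Morse--Bott lemma both grids are networks of type (II).

\begin{Lemma}\label{L:sparse}
Let $G$ be admissible on $\T_L$, let $W$ be an open set containing its networks, and let $\sigma>0$. Then on some $\T_{mL}$ there is an admissible function, equal to $G$ outside a compact subset of $W$, such that the union of its networks lies in $W$ and has density less than $\sigma$.
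\end{Lemma}

\Proof
We treat the networks one at a time. Given a network $\Gamma$, fix an open set $U$ with $\Gamma\subset U\subset W$, whose closure misses the other networks. It suffices to replace $\Gamma$, on a finite cover and by a modification compactly supported in $U$, with at most two networks in $U$ of arbitrarily small density.
\medskip

\noindent\emph{Step 1: a sparse subgraph.} In the preimage of $\Gamma$ in $\R^3$, join a vertex $p$ to $p+Le_j$ by an edge path $\pi_j$, for $j=1,2,3$. The translates $\pi_j+nLe_j$, $n\in\Z$, project to a network $\Gamma_0\subset\Gamma$ in $\T_{mL}$. It lies within a distance independent of $m$ from three circles of length $mL$. So, for $m$ large, $\Gamma_0$ has an open neighborhood $Z$ of density as small as we wish. Starting from $\Gamma_0$, add repeatedly an edge of $\Gamma$ which leads to a new vertex. We obtain a network $\Gamma'\subset\Gamma$ which contains all the vertices, and consists of $\Gamma_0$ with finitely many trees attached, each at one point.

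We claim that for any graph in $U$ which consists of $\Gamma_0$ with trees so attached, there is a diffeomorphism $\chi$ of $\T_{mL}$, with compact support in $U$, which maps the graph into $Z$. We argue by induction on the number of edges in the trees. Remove a terminal edge, and let $\chi_1$ map the remaining graph into $Z$. The set $\chi_1^{-1}(Z)$ is a neighborhood of the remaining graph. The terminal edge is pulled into this neighborhood by the flow of a vector field which is tangent to the edge, is compactly supported in $U$, and vanishes near the remaining graph. Composing with $\chi_1$, we obtain $\chi$.
\medskip

\noindent\emph{Step 2: networks of type} (I). Subdivide $\Gamma$ beforehand, so that its critical points are vertices. They then lie on $\Gamma'$. Take $\chi$ with $\chi(\Gamma')\subset Z$, and replace $G$ by $G\circ\chi^{-1}$ and $\Gamma$ by $\chi(\Gamma')$, which is again of type (I).
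\medskip

\noindent\emph{Step 3: networks of type} (II). We may assume that $G=0$ on $\Gamma$ and $G>0$ on $\overline U\setminus\Gamma$. On each edge not belonging to $\Gamma'$ choose a coordinate cylinder
$$
\{|y_1|\le\rho,~q\le\rho^2\}\subset U,\qquad q:=y_2^2+y_3^2,
$$
on which $G=q$. We take $\rho$ so small that the cylinders are disjoint from each other and from $\Gamma'$. Let $\beta$ be a smooth even function with $\beta(0)=1$, $\beta''(0)<0$, $\beta'<0$ on $(0,\rho/2)$ and $\beta=0$ on $[\rho/2,\infty)$. Let $\zeta\ge0$ be smooth, equal to $1$ on $[0,\rho^2/4]$ and to $0$ on $[\rho^2/2,\infty)$. Set $\delta':=\min_{\partial U}G$, and fix $0<\delta<\min\{\delta',\rho^2/4\}$ with $\delta\max|\zeta'|<1$. Define
$$
\widetilde G:=q+\delta\beta(y_1)\zeta(q)\quad\text{in the cylinders},\qquad\widetilde G:=G\quad\text{elsewhere}.
$$
The zero set $\Gamma''$ of $\widetilde G$ in $U$ is obtained from $\Gamma$ by deleting the arcs $\{q=0,~|y_1|<\rho/2\}$. So it consists of $\Gamma_0$ with trees attached. It is of type (II), because the new terminal edges contain points with $\rho/2<|y_1|<\rho$. The other critical points of $\widetilde G$ in $U$ are the centers of the cylinders. They are nondegenerate saddles, at the common level $\delta$.

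Let us find a network through these saddles. The open set $U\cap\{G<\delta'\}$ has connected preimage in $\R^3$, since the descending gradient lines of $G$ stay in it and approach $\Gamma$. A locally finite union of smooth arcs does not disconnect a connected open subset of $\R^3$, so the same is true for $U\cap\{0<G<\delta'\}$. The gradient flow retracts this set onto the compact surface $M:=U\cap\{G=\delta\}$, which therefore has connected preimage as well.

The level set $\widetilde M:=U\cap\{\widetilde G=\delta\}$ coincides with $M$ outside the cylinders, and inside them it is given by $q=\delta(1-\beta(y_1))$. It is thus obtained from $M$ by pinching one circle in each cylinder to a conical point, and its preimage is connected. Triangulate $\widetilde M$ with smooth edges, taking the conical points among the vertices. The $1$-skeleton $\Gamma^*$ is a network of type (I) for $\widetilde G$. It is disjoint from $\Gamma''$ and contains all the saddles.

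Now take $\chi$ as in Step 1, with $\chi(\Gamma'')\subset Z$. Replace $G$ by $\widetilde G\circ\chi^{-1}$, and $\Gamma$ by the two networks $\chi(\Gamma'')$ and $\chi(\Gamma^*)$. The first has small density. To the second we apply Steps 1 and 2, in a smaller neighborhood and on a further cover.
\QED

The modification in Lemma \ref{L:sparse} need not be small. The next lemma will allow us to obtain a convergent series in spite of this.

\begin{Lemma}\label{L:flat}
Let $G$ be admissible on $\T_L$, and let $V$ be an open set containing the union $N$ of its networks. There is a smooth function $g$ on $\T_L$ such that $\nabla g=0$ near $N$, $\nabla g\cdot\nabla G\ge0$ everywhere, and $\nabla g\cdot\nabla G>0$ outside $V$.
\end{Lemma}

\Proof
Fix $x\notin V$. The set $G(N)$ is finite. Adding to $G$ a small multiple of a bump function supported away from $N$, we obtain $\widehat G$ such that $\widehat G(x)\notin G(N)$ and $\nabla\widehat G\cdot\nabla G>0$ outside $N$. Let $\eta$ be smooth and nondecreasing, with $\eta'(\widehat G(x))>0$ and $\eta'=0$ near $G(N)$. Then $\eta\circ\widehat G$ has the first two required properties, and satisfies the strict inequality near $x$. Since $\T_L\setminus V$ is compact, a finite sum of such functions gives $g$.
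\QED

\noindent\emph{Proof of Theorem \ref{T:counter}.}
Starting from \eqref{eq:G0}, we construct admissible functions $G_n$ on tori $\T_{L_n}$, where $L_n$ divides $L_{n+1}$. Let $N_n$ be the union of the networks of $G_n$. Given $G_n$, choose an open set $V_n\supset N_n$ within distance $1$ of $N_n$, with $V_n\subset W_{n-1}$ if $n\ge1$. Let $g_n$ be given by Lemma \ref{L:flat}, and let $W_n$ be an open set, with $N_n\subset W_n\subset V_n$, on which $\nabla g_n=0$. Lemma \ref{L:sparse} provides $G_{n+1}$, equal to $G_n$ outside a compact subset of $W_n$, such that $N_{n+1}\subset W_n$ and $N_{n+1}$ has density less than $1/(n+1)$.

Fix $\varepsilon_n>0$ with $\varepsilon_n\|g_n\|_{C^n}\le2^{-n}$. Let $\mathbb S$ be the inverse limit of the tori $\T_{L_n}$, a compact group in which the image of $\R^3$ is dense. For $\omega=(\omega_n)\in\mathbb S$ set
$$
f_\omega(x):=\sum_{n\ge0}\varepsilon_n\,g_n(\omega_n+x).
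$$
These functions are smooth and almost periodic, with derivatives of each order bounded uniformly in $\omega$. Together they form the hull of any one of them. Its invariant measure is the image of the Haar measure of $\mathbb S$.

We claim that if $\nabla f_\omega(x)=0$, then $p_n:=\omega_n+x\in W_n$ for all $n$. Otherwise let $m$ be the first index with $p_m\notin W_m$, and set $v:=\nabla G_m(p_m)$. For $n<m$ we have $\nabla g_n(p_n)=0$. For $n\ge m$ we have $p_n\notin W_n$, since these sets decrease. Hence $\nabla G_n(p_n)=v$ and $\nabla g_n(p_n)\cdot v\ge0$. For $n>m$ the inequality is strict, because $V_n\subset W_m$. Therefore $\nabla f_\omega(x)\cdot v>0$, and the claim is proved.

Consequently, if $f_\omega$ has a critical point within distance $1$ of a given point $x_0$, then $\omega_n+x_0$ lies within distance $2$ of $N_n$, for every $n\ge1$. The set of such $\omega$ has measure at most $1/n$ for every $n$, so it is negligible. Letting $x_0$ vary in $\Z^3$, we see that almost every $f_\omega$ has no critical point. We take one of these functions as $f$.

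Finally let $d\ge2$ and $H:=\varepsilon f_\omega(x_1,x_2,x_3)$, with $\varepsilon$ so small that the Hessian of $H$ has norm at most $1$ for every $\omega$. A solution of \eqref{eq:ham} is $1$-periodic, and Wirtinger's inequality gives
$$
2\pi\|\dot z\|_{L^2}\le\|\ddot z\|_{L^2}\le\|\dot z\|_{L^2}.
$$
Hence $z$ is constant and equal to a critical point of $H$. So there is no solution whenever $f_\omega$ has no critical point.
\QED

\end{document}
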